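\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cU}{{\cal U}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Rm}{{\cal R}_\mu}
\newcommand{\BR}{{\rm BR}}

\begin{document}

\title{\bf\boldmath Sum rules for the effect of $H^\pm$ on
$D_s^\pm\to\mu^\pm\nu_\mu,\tau^\pm\nu_\tau$ with arbitrary quark Yukawa couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A charged Higgs boson ($H^\pm$) contributes to $D_s^\pm\to l^\pm\nu_l$ through a
strange-quark term and a charm-quark term, which can cancel. We derive two sum
rules which relate these decays to kaon and pion decays, for any number of Higgs
doublets and arbitrary quark Yukawa matrices. For real amplitudes, the first fixes
the strange-quark term at $(0.1\pm1.0)\%$ of the Standard Model amplitude, whatever
the charm-quark term may be. It bounds the scalar $c\to s\mu\nu$ coupling by
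$|g_S|<2.0\times10^{-3}$ at 95\% c.l., seven times below the present LHC limit.
The second controls the ratio
$\BR(D_s^\pm\to\mu^\pm\nu_\mu)/\BR(D^\pm\to\mu^\pm\nu_\mu)$. It reduces the error on
the $H^\pm$ effect in this ratio from $3.8\%$ to $1.5\%$, up to a bounded remainder
which vanishes for flavour-diagonal couplings.
\end{abstract}

\noindent{\bf Keywords: Charged Higgs boson, Leptonic D decay, Kaon decay}
\newpage

\section{Introduction}

In January 2026 the BESIII collaboration reported the first constraint on a scalar
current in $D\to K\mu\nu_\mu$ \cite{BES1,BES2}. Their fit mildly prefers a non-zero
complex coupling $g_S$, with real part
\begin{equation}
{\rm Re}\,g_S=0.017\pm0.008\,(stat)\pm0.006\,(syst).
\label{bes}
\end{equation}
Be\v{c}irevi\'c et al.\ \cite{Becirevic} then obtained a stronger limit, valid for
heavy mediators, from the high-$p_T$ tail of $pp\to\mu\nu$:
\begin{equation}
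|g_S|<0.014\qquad(95\%\ {\rm c.l.}).
\label{lhc}
\end{equation}

A natural source of such a current is a charged Higgs boson ($H^\pm$), which also
mediates purely leptonic decays \cite{Hou}. Akeroyd and Chen \cite{AC} used
$B^\pm\to\tau^\pm\nu_\tau$ to estimate its effect on $D_s^\pm\to l^\pm\nu_l$ in the
Two Higgs Doublet Model (2HDM). They found that the strange-quark Yukawa coupling
could lower the branching ratio (BR) by about $10\%$ relative to the Standard Model
(SM), and proposed as a probe
\begin{equation}
\Rm=\BR(D_s^\pm\to\mu^\pm\nu_\mu)/\BR(D^\pm\to\mu^\pm\nu_\mu).
\end{equation}
The charm-quark coupling was included in \cite{DK,AM}. The present situation depends
on the Yukawa sector:
\begin{itemize}
\item[(i)] In Model II the question is settled. The decay $b\to s\gamma$ requires
$m_{H^\pm}>570$~GeV \cite{MS}, so the suppression is below $1\%$ for $\tan\beta<60$.
\item[(ii)] With general couplings (Model III, or more doublets) the $b$ and $s$
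couplings are independent, and the $s$ and $c$ terms in $D_s^\pm\to l^\pm\nu_l$ can
cancel. Analyses of $c\to s$ data \cite{BES2,Becirevic,Bolognani} separate the two
terms by means of $g_S$. Even Eq.~(\ref{lhc}) allows each to be about $20\%$ of the
SM amplitude in the muonic decay, four times the value which gives the effect of
\cite{AC}.
\end{itemize}

In this paper we treat case (ii), with kaon and pion decays taking the place of
$B^\pm\to\tau^\pm\nu_\tau$. Several ingredients are known. Kaon data have been used
to constrain $H^\pm$ when its couplings are family universal \cite{Flavianet,JPT},
and to constrain general $s\to u$ operators \cite{GAMC}. The $SU(2)_L$ structure of
scalar operators is standard \cite{CJG,AGM}. The closest work is that of
Fuentes-Mart\'{\i}n et al.\ \cite{FM}, who showed that $SU(2)_L$ links charm decays
to $K$, $\pi$ and $\tau$ decays, and that the latter often probe a given operator
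better. Our addition is to keep every entry of the quark Yukawa matrices at once and
to eliminate the unknown ones. The outcome is two relations between measurable
amplitudes, which cancellations among the couplings cannot evade. To our knowledge
these relations and the resulting bounds are new. They differ from the charm sum rule
of \cite{Endo}, which connects three hadronic modes of a single quark transition.

Section 2 derives the sum rules and bounds their remainders. Section 3 applies them
to data, and section 4 contains our conclusions.

\boldmath
\section{The decays $D^\pm_{(s)}\to l^\pm\nu_l$ and $K^\pm,\pi^\pm\to l^\pm\nu_l$}
\unboldmath

We add to the SM any number of doublets $(H_k^+,\phi_k^0)$, in the basis where they
have no vacuum expectation value and the $H_k^\pm$ have definite masses $m_k$. Their
couplings to fermion mass eigenstates are
\begin{align}
-{\cal L}={}&\sum_k H_k^+\left[\bar u\,(VN_d^kP_R-N_u^{k\dagger}VP_L)\,d
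+y_k\,\bar\nu_lP_Rl\right]\nonumber\\
&+\sum_k\phi_k^0\left[\bar d\,N_d^kP_R\,d+\bar u\,N_u^{k\dagger}P_L\,u
+y_k\,\bar lP_Rl\right]+{\rm h.c.}
\label{yuk}
\end{align}
Here $V$ is the Cabibbo-Kobayashi-Maskawa (CKM) matrix and the $N^k_{u,d}$ are
arbitrary complex $3\times3$ matrices. Lepton flavour is taken to be conserved.
For each lepton $l$ we define
\begin{equation}
\cD=\frac{1}{2\sqrt2G_Fm_l}\sum_k\frac{y_k^*N_d^k}{m_k^2},\qquad
\cU=\frac{1}{2\sqrt2G_Fm_l}\sum_k\frac{y_k^*N_u^{k\dagger}}{m_k^2}.
\end{equation}
If $y_k\propto m_l$, as in \cite{AC}, these matrices are the same for $\mu$ and
$\tau$. Tree-level exchange of $W^\pm$ and $H_k^\pm$ gives
\begin{equation}
{\cal L}_{\rm eff}=-2\sqrt2G_FV_{ij}\left[(\bar u_i\gamma^\alpha P_Ld_j)
(\bar l\gamma_\alpha P_L\nu_l)+\bar u_i(g_R^{ij}P_R+g_L^{ij}P_L)d_j\,
(\bar lP_L\nu_l)\right]+{\rm h.c.},
\end{equation}
with
\begin{equation}
g_R^{ij}=-m_l\frac{(V\cD)_{ij}}{V_{ij}},\qquad
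g_L^{ij}=m_l\frac{(\cU V)_{ij}}{V_{ij}},\qquad
g_{S,P}^{ij}=g_R^{ij}\pm g_L^{ij}.
\label{g}
\end{equation}
The coupling in Eqs.~(\ref{bes}) and (\ref{lhc}) is $g_S^{cs}$ for $l=\mu$. QCD
running multiplies $\cU$, $\cD$ and the quark masses by one common factor, so it
preserves the relations below. We use the $\overline{\rm MS}$ scheme at 2~GeV.

For a pseudoscalar meson $M$ with valence flavours $u_i,d_j$ the leptonic width is
\begin{equation}
\Gamma(M^\pm\to l^\pm\nu_l)=\frac{G_F^2m_Mm_l^2f_M^2}{8\pi}|V_{ij}|^2
\left(1-\frac{m_l^2}{m_M^2}\right)^2|1-\Delta_M|^2,
\label{width}
\end{equation}
where
\begin{equation}
w_M\Delta_M=-\frac{g_P^{ij}}{m_l}=\frac{(V\cD+\cU V)_{ij}}{V_{ij}},\qquad
w_M\equiv\frac{m_{u_i}+m_{d_j}}{m_M^2}.
\label{Delta}
\end{equation}
For $D_s^\pm$ we separate the strange-quark and charm-quark terms:
\begin{equation}
\Delta_{D_s}=\Delta_s+\Delta_c,\qquad
\Delta_s=-\frac{g_R^{cs}}{m_lw_{D_s}},\qquad
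\Delta_c=\frac{g_L^{cs}}{m_lw_{D_s}}.
\label{split}
\end{equation}
In Model II one has $\cD=R^2\,{\rm diag}(m_d,m_s,m_b)$ with $R=\tan\beta/m_{H^\pm}$.
Then $(1-\Delta_s)^2$ is exactly the factor $r_s$ of \cite{AC}, and a $10\%$
suppression corresponds to $\Delta_s=0.05$.

The first sum rule uses the fact that $g_R^{cs}$ and $g_R^{us}$ involve the same
column of $\cD$. The entry $\cD_{ss}$ drops out of their difference, and
Eq.~(\ref{g}) gives $g_R^{cs}=g_R^{us}-m_lE$ with
\begin{equation}
E=\left(\frac{V_{cd}}{V_{cs}}-\frac{V_{ud}}{V_{us}}\right)\cD_{ds}
+\left(\frac{V_{cb}}{V_{cs}}-\frac{V_{ub}}{V_{us}}\right)\cD_{bs}.
\label{E}
\end{equation}
Inserting $2g_R^{us}=g_S^{us}+g_P^{us}=g_S^{us}-m_lw_K\Delta_K$ we obtain
\begin{equation}
\boxed{\;\Delta_s=\frac{w_K}{2w_{D_s}}\,\Delta_K-\frac{g_S^{us}}{2m_lw_{D_s}}
+\frac{E}{w_{D_s}}\;}
\label{sr1}
\end{equation}
For muons, $\Delta_K$ is measured in $K\to\mu\nu$ and $g_S^{us}$ in $K\to\pi\mu\nu$.
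The whole matrix $\cU$ has cancelled, including its poorly known top-quark entries.

For the second sum rule let $J=V\cD+\cU V$ and $\lambda_j=V_{uj}V_{cj}^*$. Write
$\delta_{ij}=J_{ij}/V_{ij}$, which equals $w_M\Delta_M$. Then
\begin{equation}
(JV^\dagger)_{uc}=\sum_j\lambda_j\delta_{uj},\qquad
(JV^\dagger)_{cu}^*=\sum_j\lambda_j\delta_{cj}^*.
\end{equation}
Since $V$ is unitary, $JV^\dagger=V\cD V^\dagger+\cU$. Subtracting the two
expressions removes the Hermitian parts of $\cU$ and $\cD$:
\begin{equation}
\sum_{j=d,s,b}\lambda_j(\delta_{uj}-\delta_{cj}^*)=\Phi,\qquad
\Phi\equiv\left[\,\cU-\cU^\dagger+V(\cD-\cD^\dagger)V^\dagger\right]_{uc}.
\label{six}
\end{equation}
This identity connects the leptonic decays of $\pi,K,B,D,D_s$ and $B_c$.

Eqs.~(\ref{sr1}) and (\ref{six}) hold for complex couplings. From here on we take the
$\Delta_M$ and the diagonal entries of $\cD$ to be real. Real couplings are also
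assumed in \cite{AC} and in the two-coupling fits of \cite{BES2,Becirevic}. We
substitute $\lambda_d=-\lambda_s-\lambda_b$ in Eq.~(\ref{six}), divide by $\lambda_s$
and take the real part:
\begin{equation}
\boxed{\;w_{D_s}\Delta_{D_s}-w_D\Delta_D=w_K\Delta_K-w_\pi\Delta_\pi+w_{D_s}\rho\;}
\label{sr2}
\end{equation}
where
\begin{equation}
w_{D_s}\rho={\rm Re}\frac{\lambda_b}{\lambda_s}
\left(w_B\Delta_B-w_{B_c}\Delta_{B_c}-w_\pi\Delta_\pi+w_D\Delta_D\right)
-{\rm Re}\frac{\Phi}{\lambda_s}.
\label{rho}
\end{equation}
If $\cU$ and $\cD$ are diagonal then $\delta_{ij}=\cU_{ii}+\cD_{jj}$, and $E=\rho=0$
exactly. This covers natural flavour conservation and the family non-universal
aligned models of \cite{PP}, for any scalar masses.

In the general case the remainders $E$ and $\rho$ for $l=\mu$ are limited by rare
decays. For this purpose only, we neglect mass splittings within each doublet and
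mixing with the 125~GeV boson. Exchange of $\phi_k^0$ in Eq.~(\ref{yuk}) then gives
\begin{equation}
{\cal L}_{\rm eff}^0=2\sqrt2G_Fm_\mu\left(\bar d\,\cD P_R\,d+\bar u\,\cU P_L\,u\right)
(\bar\mu P_L\mu)+{\rm h.c.}
\end{equation}
Consider a neutral meson with flavours $a\neq b$, and let $X$ be $\cU$ or $\cD$ as
appropriate. Using $|\langle0|\bar q_a\gamma_5q_b|M^0\rangle|=f_M/w_M$, the amplitude
for $M^0\to\mu^+\mu^-$ is, up to a phase,
\begin{equation}
\frac{G_Fm_\mu f_M}{\sqrt2\,w_M}\;\bar u_\mu\left[(X_{ab}-X_{ba}^*)
-(X_{ab}+X_{ba}^*)\gamma_5\right]v_\mu.
\label{amp0}
\end{equation}
The two structures do not interfere. Their spin sums are $2m_M^2\beta_\mu^2$ and
$2m_M^2$, with $\beta_\mu^2=1-4m_\mu^2/m_M^2$. The width from Higgs exchange alone is
therefore
\begin{equation}
\Gamma_H=C_M\left(|X_{ab}-X_{ba}^*|^2+\beta_\mu^{-2}|X_{ab}+X_{ba}^*|^2\right)
\geq2C_M\|X\|_{ab}^2,
\label{G0}
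\end{equation}
where $\|X\|_{ab}^2=|X_{ab}|^2+|X_{ba}|^2$ and
$C_M=G_F^2m_\mu^2f_M^2m_M\beta_\mu^3/(16\pi w_M^2)$. The same width applies to
$\bar M^0$. Interference with the SM is covered by the triangle inequality
$\sqrt{\Gamma_H}\leq\sqrt{\Gamma_{\rm exp}}+\sqrt{\Gamma_{\rm SM}}$, applied to
widths summed over $M^0$ and $\bar M^0$. We use it for three systems:
\begin{itemize}
\item For kaons $C_K=1.72\times10^{-15}$~GeV$^3$. The 95\% c.l.\ limit
$\BR(K_S\to\mu\mu)<2.4\times10^{-10}$ \cite{LHCb} and
$\BR(K_L\to\mu\mu)=6.84\times10^{-9}$ \cite{PDG} give a summed width below
$1.85\times10^{-24}$~GeV. The SM sum is below $2\times10^{-25}$~GeV \cite{DAK}.
Hence $2\Gamma_H<3.3\times10^{-24}$~GeV and
$\|\cD\|_{ds}<2.2\times10^{-5}$~GeV$^{-1}$.
\item For $B^0$ and $B_s^0$ one has $C_M>1.8\times10^{-13}$~GeV$^3$. The measured and
SM widths are all below $2\times10^{-21}$~GeV \cite{PDG}. Hence $\|\cD\|_{db}$ and
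$\|\cD\|_{sb}$ are below $2\times10^{-4}$~GeV$^{-1}$.
\item For $D^0$ one has $C_D=2.47\times10^{-14}$~GeV$^3$ and the SM width is
negligible. The 95\% c.l.\ limit $\BR(D^0\to\mu\mu)<2.4\times10^{-9}$ \cite{CMS} means
$\Gamma_H<3.85\times10^{-21}$~GeV. The first term of Eq.~(\ref{G0}) then gives
$|\cU_{uc}-\cU_{cu}^*|<4.0\times10^{-4}$~GeV$^{-1}$.
\end{itemize}

By unitarity the two coefficients in Eq.~(\ref{E}) have moduli
$|V_{tb}/(V_{us}V_{cs})|=4.6$ and $|V_{td}/(V_{us}V_{cs})|=0.04$. With
$w_{D_s}=0.308$~GeV$^{-1}$ this yields
\begin{equation}
|E|/w_{D_s}<4\times10^{-4}.
\label{Ebound}
\end{equation}
In $\Phi$, the $ds$, $db$ and $sb$ entries of $\cD-\cD^\dagger$ carry total CKM weights
of at most $1$, $0.042$ and $0.013$. Each entry is at most $\sqrt2\,\|\cD\|_{ab}$, so
$|\Phi|<4.5\times10^{-4}$~GeV$^{-1}$. We also have $|\lambda_s|=0.218$ and
${\rm Re}(\lambda_b/\lambda_s)=2.9\times10^{-4}$. The limit
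$\BR(B\to\mu\nu)<10^{-6}$ \cite{PDG} implies $|\Delta_B|<2.6$, and the measured rates
imply $|\Delta_{\pi}|,|\Delta_D|<2.1$. With $w_B=0.18$~GeV$^{-1}$ and the other $w_M$
from Table~1, Eq.~(\ref{rho}) gives
\begin{equation}
|\rho|<0.009+0.009\,|g_P^{cb}|.
\label{rhobound}
\end{equation}
The decay $B_c\to\mu\nu$ has not been measured. Its SM BR is $9\times10^{-5}$, and
$m_\mu w_{B_c}=0.016$. The trivial condition $\BR<1$ gives $|g_P^{cb}|<1.75$ and
$|\rho|<0.025$. If this BR is below $1\%$, a hundred times the SM value, then
$|\rho|<0.011$.

The approximations made for the neutral scalars are mild. In a CP-conserving 2HDM,
mass splittings multiply the two terms of Eq.~(\ref{amp0}) by $m_{H^\pm}^2/m_{H^0}^2$
and $m_{H^\pm}^2/m_{A^0}^2$, and the limits on $E$ and $\Phi$ rescale accordingly.
Exchange of the 125~GeV boson is negligible, since meson mixing restricts its $ds$ and
$uc$ couplings to below $10^{-4}$ \cite{HKZ}. Moreover, Eq.~(\ref{Ebound}) is 25 times
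smaller than the error on $\Delta_s$ found below.

\section{Numerical Results}

We now set $l=\mu$. When $y_k\propto m_l$, every result for a $\Delta$ applies equally
to the tauonic decays. All numbers follow from published inputs by linear propagation
of errors.

The Cabibbo angle must come from processes unaffected by $H^\pm$. We use $K_{e3}$ and
$\beta$ decays, and assume that the coupling of $H^\pm$ to electrons is negligible in
them. The electron-mode average $|V_{us}|f_+(0)=0.21626(40)$ \cite{Seng} and
$f_+(0)=0.9698(17)$ \cite{FLAG} give $|V_{us}|=0.2230(6)$. Unitarity and
$|V_{ud}|=0.97384(26)$ \cite{CCHM} give $0.2272(11)$. These values differ by
$3.4\sigma$, which is the Cabibbo angle anomaly. We therefore enlarge the error of
their weighted mean by a factor 3.4:
\begin{equation}
|V_{us}|=0.2239(17),\qquad t\equiv|V_{us}/V_{ud}|=0.2297(18).
\label{t}
\end{equation}
Unitarity then gives $|V_{ud}|=0.9746$, $|V_{cs}|=0.9738$ and
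$|V_{cd}/V_{cs}|=|1+\lambda_b/\lambda_s|\,t=1.0003\,t$.

The remaining inputs are shown in Table~1. We use $m_u=2.16$~MeV, $m_d=4.70$~MeV,
$m_s=93.5$~MeV, $m_c/m_s=11.77$, $\tau_D=1033(5)$~fs and $\tau_{D_s}=501.2(2.2)$~fs
\cite{PDG,FLAG}. The value of $|V_{us}/V_{ud}|$ which is extracted from
$K_{\mu2}/\pi_{\mu2}$ in the SM now measures
$t_K\equiv t\,|1-\Delta_K|/|1-\Delta_\pi|$.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}\hline
$M$&$w_M$ (GeV$^{-1}$)&Measurement&$f_M$ (MeV)&$10^3\Delta_M$\\\hline
$\pi$&0.352&$|V_{ud}|f_\pi|1-\Delta_\pi|=127.13(13)$ MeV \cite{PDG}
&130.2(8) \cite{FLAG}&$-1.9\pm6.2$\\\hline
$K$&0.393&$t_K=0.23108(51)$ \cite{CCHM}&$f_K/f_\pi$ in $t_K$&$-7.9\pm10.2$\\\hline
$D$&0.316&$\BR=4.034(89)\times10^{-4}$ \cite{review}
&212.7(6) \cite{MILC}&$-5.5\pm21.5$\\\hline
$D_s$&0.308&$\BR=5.37(11)\times10^{-3}$ \cite{PDG,Becirevic}
&249.9(5) \cite{FLAG}&$-3.5\pm19.5$\\\hline
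\end{tabular}
\end{center}
\caption{Inputs for $M^\pm\to\mu^\pm\nu_\mu$, and the values of $\Delta_M$ obtained
from Eq.~(\ref{width}) on the branch $1-\Delta_M>0$.}
\end{table}

Two further errors are included. First, the most precise lattice results fix their
scale from $\pi\to\mu\nu$, which $H^\pm$ may alter. We use the $N_f=2+1$ average for
$f_\pi$, which does not rely on this decay, and add its $0.6\%$ error to $f_D$ and
$f_{D_s}$. Second, radiative corrections in charm decays are not settled. The
short-distance factor $1.023$ used in \cite{Becirevic} raises the predicted rate,
while the full one-loop treatment of \cite{Kitahara} lowers it by a similar amount.
We assign a factor $1.00\pm0.03$ to each charm rate and $1.000\pm0.015$ to their ratio.

Each rate admits a second solution $\Delta_M\approx2$, in which $H^\pm$ reverses the
sign of the amplitude. This is the analogue of the large-$R$ solution for
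$B^\pm\to\tau^\pm\nu_\tau$ studied in \cite{AC}. The sum rules exclude all 15 such sign
choices. With the values in Table~1, Eq.~(\ref{sr2}) requires $\rho=0.01$. Reversing the
amplitude of $D_s$, $D$, $K$ or $\pi$ adds to this, respectively,
\begin{equation}
+2.01,\qquad-2.06,\qquad-2.57,\qquad+2.29.
\end{equation}
Every non-empty subset other than $\{D_s,D\}$ requires $|\rho|\geq0.23$. The error on
this number is about $0.06$ even when the four errors are added linearly. These 14
choices thus violate $|\rho|<0.025$ by more than $3\sigma$. For $\{D_s,D\}$ the kaon
amplitude is unchanged, so Eq.~(\ref{sr1}) keeps $g_R^{cs}$ small, as evaluated next.
Then $g_S^{cs}=2g_R^{cs}+m_\mu w_{D_s}\Delta_{D_s}\approx0.065$, which is excluded by
Eq.~(\ref{bes}) and by Eq.~(\ref{lhc}). Only the branch in Table~1 survives.

The first sum rule needs $g_S^{us}$. This coupling multiplies the scalar form factor in
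$K\to\pi\mu\nu$ by $1+g_S^{us}q^2/[m_\mu(m_s-m_u)]$. Comparison of the measured shape
with the Callan-Treiman theorem gives \cite{GAMC}
\begin{equation}
g_S^{us}=(-3.9\pm4.9)\times10^{-4}.
\end{equation}
We neglect its small correlation with $\Delta_K$ through the lattice inputs.
Eq.~(\ref{sr1}) now gives our main result:
\begin{equation}
\Delta_s=0.637\,\Delta_K-15.4\,g_S^{us}=0.001\pm0.010.
\label{main}
\end{equation}
Equivalently, $0.96<(1-\Delta_s)^2<1.04$ at 95\% c.l. The value $\Delta_s=0.05$ lies
almost $5\sigma$ away, whether or not a charm-quark term hides it in the $D_s^\pm$
rate. Charm data enter Eq.~(\ref{main}) only through the choice of branch, so it is free
of the uncertainties from $f_{D_s}$ and from radiative corrections in charm decays.
Taking $|V_{us}|$ from $K_{e3}$ alone, or from $\beta$ decays alone, would move
$\Delta_s$ by $-0.003$ or $+0.009$.

The $D_s^\pm$ rate now determines the other term,
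$\Delta_c=\Delta_{D_s}-\Delta_s=-0.0045\pm0.022$. We have dropped the positive
correlation from the lattice scale, which would reduce this error. Table~2 lists the
couplings which follow from Eq.~(\ref{split}). The limit on $g_R^{cs}$ improves by a
factor of ten and that on $g_S^{cs}$ by a factor of seven. The limits on $g_{L,R}^{cs}$
are also below the sensitivity of $5\times10^{-3}$ projected for the high-luminosity
LHC \cite{FM}. The central value in Eq.~(\ref{bes}) is more than eight times our limit.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Coupling&This work&95\% c.l.\ limit&Limit from $c\to s$ and LHC data\\\hline
$g_R^{cs}$&$(-0.3\pm3.2)\times10^{-4}$&$0.7\times10^{-3}$&$\approx7\times10^{-3}$\\\hline
$g_L^{cs}$&$(-1.5\pm7.1)\times10^{-4}$&$1.6\times10^{-3}$&$\approx7\times10^{-3}$\\\hline
$g_S^{cs}$&$(-1.8\pm9.1)\times10^{-4}$&$2.0\times10^{-3}$
&$14\times10^{-3}$ \cite{Becirevic}\\\hline
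\end{tabular}
\end{center}
\caption{The $c\to s\mu\nu$ couplings at 2~GeV with both chiralities present. Limits
refer to the modulus, and ours include the remainder in Eq.~(\ref{Ebound}). The first
two entries of the last column follow from Eq.~(\ref{lhc}), because
$D_s^\pm\to\mu^\pm\nu_\mu$ forces $g_L^{cs}\approx g_R^{cs}$.}
\end{table}

We turn to $\Rm$. Define $\eta=\Delta_{D_s}-\Delta_D$ and $\xi=\Delta_K-\Delta_\pi$.
To first order $\Rm/\Rm^{\rm SM}=1-2\eta$, where $\Rm^{\rm SM}$ is evaluated with the
true CKM matrix. With $f_{D_s}/f_{D}=1.1749(16)$ \cite{MILC}, Eq.~(\ref{width}) gives
$\Rm^{\rm SM}=0.7055(50)\,|V_{cs}/V_{cd}|^2$. The measured value $\Rm=13.31(40)$ then
corresponds to
\begin{equation}
t_D\equiv t\,\frac{1-\Delta_D}{1-\Delta_{D_s}}=0.2302(40),
\end{equation}
where the error includes that on the radiative corrections. The two measured ratios and
Eq.~(\ref{sr2}) read
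\begin{equation}
\eta=\ln\frac{t_D}{t},\qquad\xi=\ln\frac{t}{t_K},\qquad\eta=\kappa\,\xi+s+\rho.
\label{three}
\end{equation}
Here $\kappa=w_K/w_{D_s}=1.274$, and
$s=0.026\,\Delta_D+0.131\,\Delta_\pi=-0.0004(10)$ arises from the differences between
the $w_M$. Without the sum rule only the first equation is available, and
\begin{equation}
\Rm/\Rm^{\rm SM}=0.996\pm0.038.
\label{direct}
\end{equation}
With the sum rule we may eliminate either $t_D$ or $t$ from Eq.~(\ref{three}):
\begin{align}
\eta&=\kappa\ln\frac{t}{t_K}+s+\rho=-0.0080\pm0.0106+\rho,\label{etaa}\\
\eta&=\frac{\kappa\ln(t_D/t_K)+s+\rho}{1+\kappa}=-0.0024\pm0.0097+0.44\,\rho.
\label{etab}
\end{align}
Eq.~(\ref{etaa}) predicts the $H^\pm$ effect on $\Rm$ from light-quark decays.
In Eq.~(\ref{etab}) the Cabibbo angle has cancelled, apart from the tiny term $s$, so
this determination is insensitive to the anomaly. The correlation between the two is
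only $0.04$. Their weighted mean gives
\begin{equation}
\Rm/\Rm^{\rm SM}=1.010\pm0.015-1.4\,\rho.
\label{Rfinal}
\end{equation}
At 95\% c.l., Eq.~(\ref{direct}) allows $H^\pm$ to suppress $\Rm$ by $8\%$.
Eq.~(\ref{Rfinal}) allows $1.9\%$ for flavour-diagonal couplings. For arbitrary
couplings we add the remainder linearly. The limit is then $3.4\%$ if
$\BR(B_c\to\mu\nu)<1\%$, and $5.4\%$ with no assumption on this decay.

No further relation of this kind restricts the total amplitude $\Delta_{D_s}$. Given any
real values of $\Delta_\pi$, $\Delta_K$, $g_S^{us}$ and $\Delta_{D_s}$, take a 2HDM with
diagonal couplings
\begin{align}
\cD_{ss}&=\tfrac12\left(w_K\Delta_K-g_S^{us}/m_\mu\right),&
\cU_{uu}&=\tfrac12\left(w_K\Delta_K+g_S^{us}/m_\mu\right),\nonumber\\
\cD_{dd}&=w_\pi\Delta_\pi-\cU_{uu},&\cU_{cc}&=w_{D_s}\Delta_{D_s}-\cD_{ss}.
\end{align}
By Eqs.~(\ref{g}) and (\ref{Delta}) it reproduces all four values. The total rate must
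therefore still be taken from experiment, $|1-\Delta_{D_s}|^2=1.007\pm0.039$. The
coupling left free by light-quark data is $\cU_{cc}$. It shifts the $D^\pm$ and
$D_s^\pm$ rates almost equally, since $w_D/w_{D_s}=1.03$, and so cancels in $\Rm$.

Finally, our numerical limits assume real amplitudes and no new physics other than
the doublets. An imaginary part shifts the extracted ${\rm Re}\,\Delta_M$ by about
$({\rm Im}\,\Delta_M)^2/2$, which is negligible for $|{\rm Im}\,\Delta_M|\lesssim0.05$.
For large phases Eqs.~(\ref{sr1}) and (\ref{six}) remain true, but the rates no longer
fix the amplitudes. In that case we do not claim to improve on Eq.~(\ref{lhc}).

\section{Conclusions}

We have derived two sum rules for the $H^\pm$ contribution to $D_s^\pm\to l^\pm\nu_l$
which hold for any number of doublets and any quark Yukawa matrices. Their remainders
vanish for flavour-diagonal couplings and are otherwise bounded by data.

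For real amplitudes, the strange-quark term considered in \cite{AC} is $(0.1\pm1.0)\%$
of the SM amplitude in $D_s^\pm\to\mu^\pm\nu_\mu$, even if it is cancelled by the
charm-quark term. This is ten times tighter than the constraint from $c\to s$ and LHC
data, and it implies $|g_S^{cs}|<2.0\times10^{-3}$. The $H^\pm$ effect on $\Rm$ is
$(1.0\pm1.5)\%$, up to the remainder in Eq.~(\ref{Rfinal}). The limits on the relative
amplitudes extend to $D_s^\pm\to\tau^\pm\nu_\tau$ when the lepton couplings are
proportional to the lepton masses.

A real scalar current in $D\to K\mu\nu_\mu$ at the present BESIII sensitivity could thus
not be attributed to extra Higgs doublets with real couplings. Our limits can be
sharpened by a better measurement of the $K_{\mu3}$ scalar form factor, by a resolution
of the Cabibbo angle anomaly, and by lattice calculations of the radiative corrections
to $D_{(s)}^\pm\to\mu^\pm\nu_\mu$.

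\begin{thebibliography}{99}
\bibitem{BES1} M.~Ablikim et al.\ (BESIII), arXiv:2601.21196.
\bibitem{BES2} M.~Ablikim et al.\ (BESIII), arXiv:2601.21185.
\bibitem{Becirevic} D.~Be\v{c}irevi\'c, M.~Martines, S.~Rosauro-Alcaraz and
O.~Sumensari, arXiv:2603.25837.
\bibitem{Hou} W.-S.~Hou, Phys.\ Rev.\ D {\bf 48} (1993) 2342.
\bibitem{AC} A.~G.~Akeroyd and C.-H.~Chen, hep-ph/0701078.
\bibitem{DK} B.~A.~Dobrescu and A.~S.~Kronfeld, Phys.\ Rev.\ Lett.\ {\bf 100} (2008)
241802.
\bibitem{AM} A.~G.~Akeroyd and F.~Mahmoudi, JHEP {\bf 04} (2009) 121.
\bibitem{MS} M.~Misiak and M.~Steinhauser, Eur.\ Phys.\ J.\ C {\bf 77} (2017) 201.
\bibitem{Bolognani} C.~Bolognani, M.~Reboud, D.~van Dyk and K.~K.~Vos, JHEP {\bf 09}
(2024) 099.
\bibitem{Flavianet} M.~Antonelli et al.\ (FlaviaNet), Eur.\ Phys.\ J.\ C {\bf 69}
(2010) 399.
\bibitem{JPT} M.~Jung, A.~Pich and P.~Tuz\'on, arXiv:1006.0470.
\bibitem{GAMC} M.~Gonz\'alez-Alonso and J.~Martin Camalich, arXiv:1605.07114.
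Our $g_S^{us}$ is their $\epsilon_S^{s\mu}$.
\bibitem{CJG} V.~Cirigliano, J.~Jenkins and M.~Gonz\'alez-Alonso, Nucl.\ Phys.\ B
{\bf 830} (2010) 95.
\bibitem{AGM} R.~Alonso, B.~Grinstein and J.~Martin Camalich, Phys.\ Rev.\ Lett.\
{\bf 113} (2014) 241802.
\bibitem{FM} J.~Fuentes-Mart\'{\i}n, A.~Greljo, J.~Martin Camalich and
J.~D.~Ruiz-Alvarez, JHEP {\bf 11} (2020) 080.
\bibitem{Endo} M.~Endo, S.~Iguro, S.~Mishima, T.~Uchiyama and R.~Watanabe,
arXiv:2605.21908.
\bibitem{PP} A.~Pe\~nuelas and A.~Pich, JHEP {\bf 12} (2017) 084.
\bibitem{LHCb} R.~Aaij et al.\ (LHCb), Phys.\ Rev.\ Lett.\ {\bf 125} (2020) 231801.
\bibitem{PDG} S.~Navas et al.\ (Particle Data Group), Phys.\ Rev.\ D {\bf 110} (2024)
030001.
\bibitem{DAK} G.~D'Ambrosio and T.~Kitahara, Phys.\ Rev.\ Lett.\ {\bf 119} (2017)
201802.
\bibitem{CMS} CMS Collaboration, arXiv:2506.06152.
\bibitem{HKZ} R.~Harnik, J.~Kopp and J.~Zupan, JHEP {\bf 03} (2013) 026.
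\bibitem{Seng} C.-Y.~Seng, D.~Galviz, M.~Gorchtein and U.-G.~Mei{\ss}ner,
arXiv:2203.05217.
\bibitem{FLAG} Y.~Aoki et al.\ (FLAG), Phys.\ Rev.\ D {\bf 113} (2026) 014508.
\bibitem{CCHM} V.~Cirigliano, A.~Crivellin, M.~Hoferichter and M.~Moulson, Phys.\
Lett.\ B {\bf 838} (2023) 137748.
\bibitem{review} BESIII measurement, as reviewed in Y.~Zeng, X.~Pan and H.~Ma,
arXiv:2604.20644.
\bibitem{MILC} A.~Bazavov et al.\ (Fermilab Lattice and MILC), Phys.\ Rev.\ D {\bf 98}
(2018) 074512.
\bibitem{Kitahara} T.~Kitahara, J.~Miyamoto and K.~Sasaki, JHEP {\bf 05} (2026) 041.
\end{thebibliography}

\end{document}
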